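\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,sectsty}
\usepackage{palatino}

\def\mf#1{\mathfrak{#1}}
\def\mc#1{\mathcal{#1}}
\def\tx#1{\mathrm{#1}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\hat{\widehat}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\sectionfont{\center\sc\normalsize}
\subsectionfont{\bf\normalsize}
\numberwithin{equation}{subsection}

\begin{document}

\begin{center}\large\sc
The refined local Langlands conjecture for inner forms of quasi-split disconnected real reductive groups: arbitrary $L$-parameters
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G$ be a quasi-split connected reductive group over $\R$ or $\C$, and let $A$ be a finite group acting on $G$ by pinned automorphisms. We prove Kaletha's refined local Langlands conjecture for the rigid inner forms of $G\rtimes A$, for all $L$-parameters. This includes the internal structure of the $L$-packets, the twisted endoscopic character identities with normalized transfer factors, and the Whittaker normalization. For non-tempered parameters we prove the identities for standard modules. The case of discrete parameters is due to Kaletha and Mezo.
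\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General discussion}

Let $G$ be a quasi-split connected reductive group over a local field $F$ of characteristic zero, and let a finite group $A$ act on $G$ preserving an $F$-pinning. In \cite{Kal22} Kaletha extended the refined local Langlands conjecture to the rigid inner forms $\tilde G_z$ of $\tilde G=G\rtimes A$. The representations of $\tilde G_z(F)$ that lie above the $L$-packet of a parameter $\varphi$ of $G$ should be indexed by representations of a component group attached to the centralizer of $\varphi$ in $\hat G\rtimes A$. For tempered $\varphi$ the indexing should satisfy twisted endoscopic character identities, with no undetermined constants, and it should be compatible with Whittaker functionals.

The conjecture is known when $G$ is a torus \cite{Kal22,Luo23}. Kaletha and Mezo \cite{KM26} proved it when $F=\R$ and $\varphi$ is discrete, with an appendix by Davis that settles the Whittaker normalization. Discrete parameters exist only if $G$ has an elliptic maximal torus. So \cite{KM26} leaves out all representations of such basic examples as $\tx{GL}_n(\R)$ with its outer automorphism for $n\ge3$, or a complex semi-simple group with a Galois involution. For recent work over $p$-adic fields see \cite{Fuj26,CHL26}.

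For a single automorphism of a real group, Shelstad \cite{She12} proved the transfer of orbital integrals. Mezo \cite{Mez13,Mez16} and Waldspurger \cite[Ch.~IV]{MW16} proved that a stable tempered character transfers to a linear combination of twisted tempered characters. These theorems do not give the coefficients predicted by the conjecture. The coefficients have been determined in special cases, such as base change \cite{Clo82} and the transfer from classical groups to twisted $\tx{GL}_N$, where global arguments were used \cite[Appendix]{AMR18}, \cite[Appendix E]{AGIKMS}.

\subsection{Main results and methods}

We prove the conjecture over archimedean fields in full. Let $F=\R$, let $z$ be a rigid inner twist, and let $\varphi:W_\R\to{}^LG$ be any $L$-parameter. The notation is explained in \S\ref{sec:rec}.
\begin{enumerate}
\item We construct an injection $\tilde\pi\mapsto\eta_{\tilde\pi}$ from $\Pi_\varphi(\tilde G_z)$ to $\tx{Irr}(\pi_0(\tilde S_\varphi^{+,[z]}))$ and determine its image (Theorem \ref{thm:llc}).
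\item For tempered $\varphi$, semi-simple $\tilde s\in\tilde S_\varphi^{+,[z]}$, and matching functions $\tilde f$ and $f_1$, we prove
\[ e(G_z)\sum_{\tilde\pi\in\Pi_\varphi(\tilde G_z)}\tx{tr}\,\eta_{\tilde\pi}(\tilde s)\,\Theta_{\tilde\pi}(\tilde f)=S\Theta_{\varphi_1}(f_1). \]
This follows from an identity for standard modules that holds for every $\varphi$ and characterizes the construction (Theorem \ref{thm:main}).
\item For $z=1$ we prove that the trivial representation of the component group corresponds to the Whittaker normalization (Theorem \ref{thm:whit}).
\end{enumerate}
The case $F=\C$ is simpler and is treated at the end.

The construction rests on the observation that one maximal torus $S$ serves for all elements of the centralizer of $\varphi$ at once. It is a fundamental torus of a Levi subgroup, and the component group of $\varphi$ is a quotient of that of a parameter of a disconnected torus with identity component $S$. We apply cohomological and parabolic induction to the correspondence for this disconnected torus. The endoscopic side of the character identity depends only on the connected component of $\tilde s$, so we may take $\tilde s$ to come from $S$. For this reason neither $R$-groups nor intertwining operators appear. The identity is checked on compact elements, extended to all elements by Waldspurger's theorem when the infinitesimal character is regular, and then translated to singular infinitesimal character.

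For the Whittaker normalization, Davis realizes a generic discrete series as a quotient of a principal series induced from a character that is fixed by the automorphism. A fundamental series need not admit such a realization, and we argue differently. We show that the endoscopic lift of a finite-dimensional character has trace zero on Whittaker functionals, unless the endoscopic group is a torus. The character identities then reduce the problem to $\tx{SL}_2(\R)$ and $\tx{SL}_2(\C)$.

Several ideas come from earlier work. The use of disconnected tori and the correction by a sign character are from \cite{KM26}, and the description of that sign as a determinant is Davis's. Lemma \ref{lem:tf} follows the computation in \cite[\S6.10]{KM26}. The use of coherent continuation and parabolic descent goes back to Shelstad \cite{She82} and, in the twisted case, to Mezo. Corollary \ref{cor:const} adapts an argument of Arthur \cite[\S4.5]{Art13}, and the polynomiality argument in \S\ref{sub:ind} is modeled on \cite{Vog78}. We do not use the main theorem of \cite{KM26} or its appendix.

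\subsection{Outline of the material}

In \S\ref{sec:rec} we fix notation and state the results on tori and on transfer that we use. In \S\ref{sec:tori} we construct an $A$-stable fundamental torus. In \S\ref{sec:fund} we define the fundamental series of a disconnected group and compute their characters on compact elements. The $L$-packets are parameterized in \S\ref{sec:packets}, and the character identities are proved in \S\ref{sec:charid}. The Whittaker normalization and the complex case are the subject of \S\ref{sec:whit}.

\section{Recollections}\label{sec:rec}

\subsection{Notation}\label{sub:not}

Write $\Gamma=\{1,\sigma\}$ for the Galois group and $W_\R=\C^\times\cup j\C^\times$ for the Weil group. Let $G$ be a quasi-split connected reductive $\R$-group with an $\R$-pinning $(T,B,\{X_\alpha\})$ preserved by $A$, and let $\Omega$ be the Weyl group. The pinning and $x\mapsto e^{2\pi ix}$ define an $A$-stable generic character $\psi$ of $U(\R)$, where $U$ is the unipotent radical of $B$. Changing the additive character amounts to rescaling the pinning. We fix a pinning of $\hat G$ stable under $\Gamma$ and $A$, with Borel pair $(\hat T,\hat B)$, and put ${}^LG=\hat G\rtimes W_\R$. Lie algebras are complex.

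Fix a finite $\R$-subgroup $Z\subset Z(G)^A$. For $Z\subset X\subset G$ put $\bar X=X/Z$, and write $Z^1(X)$ and $H^1(X)$ for the sets $Z^1(u\to\mc E,Z\to X)$ and $H^1(u\to\mc E,Z\to X)$ of \cite{Kal16}. For $z\in Z^1(G)$ the group $\tilde G_z(\R)$ is an extension of the stabilizer $A^{[z]}$ of $[z]$ by $G_z(\R)$. Its coset above $a$ is $[G\rtimes a]_z(\R)$. For $g\in G(\C)$ let $z^g$ be the cocycle $w\mapsto g^{-1}z_w\sigma_w(g)$. We identify characters of $\tilde G_{z^g}(\R)$ and $\tilde G_z(\R)$ through $\tx{Ad}(g)$.

Let $P=MN$ be a standard parabolic subgroup. The map $H^1(M)\to H^1(G)$ is injective, because rational parabolic pairs that are conjugate over $\C$ are conjugate over $\R$. For $z\in Z^1(M)$ the Kottwitz signs satisfy $e(M_z)=e(G_z)$ \cite{Kot83}. Parabolic induction is normalized.

Let $S_\varphi$ and $\tilde S_\varphi$ be the centralizers of $\varphi$ in $\hat G$ and $\hat G\rtimes A$, and let $A^{[\varphi]}$ be the image of $\tilde S_\varphi$ in $A$. A superscript $+$ denotes the preimage in $\hat{\bar G}\rtimes A$, and a superscript $[z]$ denotes the preimage of $A^{[z]}$. We abbreviate
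\[ \mf S_\varphi=\pi_0(S_\varphi^+),\qquad\tilde{\mf S}_\varphi=\pi_0(\tilde S_\varphi^+). \]
The packet $\Pi_\varphi(\tilde G_z)$ consists of the irreducible representations whose restriction to $G_z(\R)$ contains a member of Langlands' packet $\Pi_\varphi(G_z)$.

Representations have finite length and are identified with their Harish-Chandra modules. Their characters are locally integrable functions, analytic on the regular set \cite[Th\'eor\`eme 2.1.1]{Bou87}. A \emph{twisted virtual character} is a linear combination of restrictions to $[G\rtimes a]_z(\R)$ of characters of $[G\rtimes\<a\>]_z(\R)$. One obtains a basis by choosing one extension of each $a$-stable irreducible representation of $G_z(\R)$.

For an irreducible representation $\pi$ of $G_z(\R)$ let $I_\pi$ be the standard module with Langlands quotient $\pi$. Thus $I_\pi=\pi$ if $\pi$ is tempered. Put $S\Theta_\varphi=\sum_{\pi\in\Pi_\varphi(G)}\Theta_{I_\pi}$. These functions form a basis of the stable virtual characters of $G(\R)$. If $\varphi$ factors through ${}^LM$, then $S\Theta_\varphi$ is induced from the corresponding function on $M(\R)$. The $S\Theta_\varphi$ with $\varphi$ discrete are linearly independent on the regular elliptic set, and the others vanish there. See \cite{She79} and \cite[Ch.~18]{ABV92}.

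\subsection{Disconnected tori}

Let $S$ be an $\R$-torus with an action of $A$, and let $Z\subset S^A$. Let $\varphi_S(w)=\varphi_0(w)\rtimes w$ be a parameter for $S$, with associated character $\tau$. Tate--Nakayama duality gives an isomorphism $[y]\mapsto\eta_y$ from $H^1(S)$ to the character group of $\mf S_{\varphi_S}$ \cite[Corollary 5.4]{Kal16}.

\begin{pro}[Kaletha, Luo]\label{pro:tori}
Assume that $A$ fixes $\tau$ and $[y]$. The formula
\[ \kappa_y(t\rtimes a,\tilde s^{-1})=\<(\varphi_0^{-1},s),(y^{-1},t)\>_{\tx{TN}}^{-1},\qquad\tilde s=s\rtimes a^{-1}, \]
defines a character of $[S\rtimes A]_y(\R)\times_A\tilde{\mf S}_{\varphi_S}$ that extends $\tau\boxtimes\eta_y^{-1}$.
\end{pro}

The pairing is that of the hypercohomology of $1-a:S\to S$. The proposition is \cite[\S8]{Kal22} in the form given by \cite{Luo23}. Indeed, by \cite[Proposition 5.1.1]{KM26} corresponding representations of the two factors act on the same space, and their ratio on the fiber product is the scalar $\kappa_y$. Note that $\kappa_1(1\rtimes a,\tilde s^{-1})=1$.

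\subsection{Transfer factors}\label{sub:tf}

Let $\tilde s\in\tilde S_\varphi^{+,[z]}$ be semi-simple with image $a^{-1}\in A$. Let $\hat H$ be its connected centralizer in $\hat G$, let $\mc H=\hat H\cdot\varphi(W_\R)$, and let $H$ be the associated quasi-split group. Choose a $z$-pair $(H_1,\xi_1:\mc H\to{}^LH_1)$ and put $\varphi_1=\xi_1\circ\varphi$. After conjugation $\tilde s=s\rtimes a^{-1}$ with $s\in\hat{\bar T}$, and then $(\hat T^{a,\circ},\hat B\cap\hat H)$ is a Borel pair of $\hat H$.

Let $\gamma\in H(\R)$ be strongly regular with centralizer $S^H$. There is an admissible $\R$-isomorphism $S^H\to S_a$, where $S$ is a maximal $\R$-torus of $G$ belonging to an $a$-stable Borel pair $(S,C)$, and $S_a$ is its torus of coinvariants \cite[Lemma 3.3.B]{KS99}. The element $\gamma$ is a \emph{norm} of a strongly regular $\tilde\delta\in[G\rtimes a]_z(\R)$ if there is $g\in G(\C)$ such that $g^{-1}\tilde\delta g=\delta\rtimes a$, with $\delta\in S(\C)$ mapping to $\gamma$. In that case $y=z^g$ lies in $Z^1(S)$ and $\delta\rtimes a\in[S\rtimes a]_y(\R)$. For a lift $\gamma_1\in H_1(\R)$ of $\gamma$ put
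\[ \Delta(\gamma_1,\tilde\delta)=\varepsilon\,\Delta_I^{-1}\Delta_{II}\Delta_{III}^{-1}\Delta_{IV}^{-1}. \]
This is the normalized factor of \cite{Kal22} with $\Delta_{IV}$ inverted, called $\Delta''_{KS}$ in \cite[\S6.10]{KM26}. Its terms depend on $a$-data $\mathsf a_\alpha$ and $\chi$-data $\chi_\alpha$ and are as follows \cite{LS87,KS99,KS12,Kal22}.

\begin{itemize}
\item $\varepsilon=i^{\,r(G^{a,\circ})-r(H)}$ is the root number. For a quasi-split group $X$ we write $r(X)$ for the dimension of the anisotropic part of a maximally split maximal torus.

\item $\Delta_I$ is the pairing of $s$ with the class in $H^1(\Gamma,S^a_{\tx{sc}})$ of $h\,x\,n(\omega)\sigma(h)^{-1}$. Here $h\in G^a_{\tx{sc}}$ carries $(T,B)$ to $(S,C)$, and $n(\omega)$ is the Tits lift of the class $\omega\in\Omega$ of $h^{-1}\sigma(h)$. The element $x=\prod\alpha^\vee(\mathsf a_\alpha)$ is the product over the roots $\alpha>0$ of $S$ with $\sigma\alpha<0$, transported to $T$.

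\item $\Delta_{II}=\Delta_{II}^G/\Delta_{II}^H$. The numerator is a product over $\Gamma$-orbits of $a$-orbits of roots. The factor is $\chi_\alpha((N\alpha(\delta)-1)/\mathsf a_\alpha)$ in types R1 and R2 of \cite[\S1.3]{KS99}, and $\chi_\alpha(N\alpha(\delta)+1)$ in type R3, where $N\alpha$ is the sum of the $a$-orbit. The denominator is the same expression for $H$, $\gamma$ and the trivial automorphism.

\item $\Delta_{IV}=|D_G(\tilde\delta)|^{1/2}|D_H(\gamma)|^{-1/2}$, where $D_G(\tilde\delta)=\det(1-\delta\rtimes a\,|\,\mf g/\mf s)$ and $D_H$ is defined likewise.

\item The $\chi$-data give $L$-embeddings $\xi_S:{}^LS\to{}^LG$ and $\xi_S^1:{}^LS^{H_1}\to{}^LH_1$. The first extends the Langlands--Shelstad embedding ${}^LS_a\to\hat G^{a,\circ}\rtimes W_\R$. Let $S_1=S\times_{S_a}S^{H_1}$. For $w\in W_\R$ choose an element $\xi_S(b\rtimes w)$ of $\mc H$, write its image under $\xi_1$ as $\xi_S^1(b_1\rtimes w)$, and let $b_S(w)\in\hat S_1$ be the image of $(b,b_1^{-1})$. Then $\Delta_{III}=\<(b_S^{-1},s),(y^{-1},(\delta,\gamma_1))\>_{\tx{TN}}$, for the complex $1-a:S\to S_1$.
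\end{itemize}
The product does not depend on the auxiliary choices.

Suppose that $\varphi=\xi_S\circ\varphi_S$. Then $\varphi_1$ factors through $\xi_S^1$ and defines a character $\tau_1$ of $S^{H_1}(\R)$. We may use $\varphi(w)$ as the element of $\mc H$ in the definition of $b_S(w)$. Functoriality of the pairing for $S_1\to S\times S^{H_1}$ then gives, as in \cite[Lemma 6.10.6]{KM26},
\begin{equation}\label{eq:d3}
\Delta_{III}(\gamma_1,\tilde\delta)^{-1}\tau_1(\gamma_1)=\kappa_y(\delta\rtimes a,\tilde s^{-1}).
\end{equation}

\subsection{Lifting of characters}\label{sub:lift}

Call a function on $H_1(\R)$ \emph{genuine} if it transforms like $S\Theta_{\varphi_1}$ under the kernel of $H_1(\R)\to H(\R)$. The genuine stable virtual characters are spanned by the $S\Theta_{\xi_1\circ\varphi'}$, where $\varphi'$ runs over the parameters with values in $\mc H$. For a genuine stable function $\Theta$ put
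\[ \tx{Lift}(\Theta)(\tilde\delta)=\sum_\gamma\Delta(\gamma_1,\tilde\delta)\Theta(\gamma_1),\qquad\mc L(\varphi,\tilde s)=\tx{Lift}(S\Theta_{\varphi_1}), \]
where $\gamma$ runs over the stable classes of norms of $\tilde\delta$. This operation is dual to the transfer of test functions \cite[Lemma 6.6.1]{KM26}. The function $\mc L(\varphi,\tilde s)$ depends only on the $\hat G$-conjugacy class of $(\varphi,\tilde s)$. In particular it does not depend on the $z$-pair, a change of which multiplies $\Delta$ and $S\Theta_{\varphi_1}$ by mutually inverse characters. If $\varphi$ is bounded we choose the $z$-pair so that $\varphi_1$ is bounded.

\begin{thm}[Waldspurger]\label{thm:wald}
\begin{enumerate}
\item If $\varphi$ is bounded, then $\mc L(\varphi,\tilde s)$ is a linear combination of twisted characters of irreducible tempered representations of $G_z(\R)$.
\item If a genuine stable virtual character has the infinitesimal character of $\xi_1\circ\varphi'$, then its lift has the infinitesimal character of $\varphi'$.
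\end{enumerate}
\end{thm}

For elliptic endoscopic data this is \cite[IV.3.2, IV.3.3 and I.2.8]{MW16}. Every endoscopic datum is elliptic for an $a$-stable Levi subgroup. The general case thus follows from Proposition \ref{pro:descent}, whose proof does not use the theorem.

Let $V$ be an algebraic representation of $G\rtimes\<a\>$. For $t\in T$ we have $\Theta_V(t\rtimes a)=\sum_\mu m_\mu\,\mu(t)$, where $\mu$ runs over $X^*(T)^a$ and $m_\mu$ is the trace of $a$ on the weight space. This is an $\Omega^a$-invariant function on $T_a$, because $\Omega^a$ is the Weyl group of $G^{a,\circ}$. It therefore defines a linear combination $\Theta_V^H$ of characters of algebraic representations of $H$, with $\Theta_V^H(\gamma)=\Theta_V(\tilde\delta)$ whenever $\gamma$ is a norm of $\tilde\delta$. Hence
\begin{equation}\label{eq:mult}
\tx{Lift}(\Theta_V^H\cdot\Theta)=\Theta_V\cdot\tx{Lift}(\Theta).
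\end{equation}

\section{Fundamental tori and automorphisms}\label{sec:tori}

\subsection{The base pair}\label{sub:base}

Call a Borel $\C$-subgroup of $G_z$ \emph{fundamental} if it is opposite to its complex conjugate. The intersection of the two is then a maximal $\R$-torus without real roots. We construct an $A$-stable example in $G$.

Write $2\rho^\vee=\sum c_\alpha\alpha^\vee$ in terms of the simple coroots, and normalize $X_{-\alpha}$ by $[X_\alpha,X_{-\alpha}]=H_\alpha$. The elements $e_\pm=\sum\sqrt{c_\alpha}\,X_{\pm\alpha}$ define a principal homomorphism $\iota:\tx{SL}_2\to G_{\tx{sc}}^A$ over $\R$. Put
\[ h=\iota\left(\tfrac1{\sqrt2}\mat1ii1\right),\qquad(S,C)=h(T,B)h^{-1}. \]
Let $\theta$ be the product of the Chevalley involution ($t\mapsto t^{-1}$, $X_\alpha\mapsto-X_{-\alpha}$) with the pinned automorphism by which $\sigma$ acts on the based root datum. It is a Cartan involution of $G$. It commutes with $A$, and $\iota$ intertwines it with $g\mapsto{}^tg^{-1}$. Write $\mf g=\mf k\oplus\mf p$ for its eigenspaces, and $w_0$ for the longest element of $\Omega$.

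\begin{lem}\label{lem:h}
We have $\iota\mat01{-1}0=n(w_0)$ and $h^{-1}\sigma(h)=2\rho^\vee(-i)\,n(w_0)$.
\end{lem}
\begin{proof}
We work in $G_{\tx{sc}}(\C)$. Let $T_{>0}$ be generated by the $\alpha^\vee(\R_{>0})$. The element $\exp(e_-)$ is totally positive \cite[Proposition 5.9]{Lus94}. So $\exp(-e_-)=\prod_k\exp(-t_kX_{-\alpha_k})$ with all $t_k>0$, the product being taken along a reduced word for $w_0$. A computation in $\tx{SL}_2$ shows that the $k$-th factor lies in $UT_{>0}\,n(s_{\alpha_k})U$. Therefore $\iota\mat01{-1}0=\exp(e_+)\exp(-e_-)\exp(e_+)$ lies in $UT_{>0}\,n(w_0)U$. It normalizes $T$, so it lies in $T_{>0}\,n(w_0)$. Both it and $n(w_0)$ belong to the compact form defined by the pinning, so they are equal. The second claim follows, since $h^{-1}\sigma(h)$ is the image of $\mat0{-i}{-i}0=\mat{-i}00i\mat01{-1}0$.
\end{proof}

Thus $C$ is fundamental. We call $(S,C)$ the \emph{base pair} of $G$. It is $\theta$-stable and is part of an $A$-stable pinning over $\C$. We write $\mf u$ and $\bar{\mf u}$ for the nilradicals of $C$ and its opposite, call the roots in $\mf u$ positive, and let $\rho$ be their half sum. We identify $\hat S$ with $\hat T$ through $\tx{Ad}(h)$.

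The fundamental Borel subgroups of $G_z$ are the $gCg^{-1}$ with $z^g\in Z^1(S)$. Sending $gCg^{-1}$ to $[z^g]$ identifies their $G_z(\R)$-conjugacy classes with the fiber of $H^1(S)\to H^1(G)$ over $[z]$.

\begin{lem}\label{lem:large}
Every root that is simple in the system of positive imaginary roots of $S$ in $G$ is non-compact.
\end{lem}
\begin{proof}
Let $\beta$ be such a root. We use induction on its height. If $\beta$ is simple for $C$, it is non-compact because $\tx{Ad}(h)e_+\in\mf p$. Otherwise there is a simple root $\alpha$ with $(\alpha,\beta)>0$, and $\alpha$ cannot be imaginary. If $\alpha+\theta\alpha$ is a root, then it is simple among the imaginary roots and has positive product with $\beta$. So it equals $\beta$, and $\mf g_\beta$ is spanned by $[X,\theta X]\in\mf p$, where $0\ne X\in\mf g_\alpha$. If $\alpha+\theta\alpha$ is not a root, then $\pm\alpha,\pm\theta\alpha$ generate a real subgroup isogenous to $\tx{SL}_2(\C)$, and $s_\alpha s_{\theta\alpha}$ is realized in $G(\R)$. This element preserves the positive imaginary roots and lowers the height of $\beta$.
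\end{proof}

\subsection{The sign character}

For any connected reductive $\R$-group $X$ put $q(X)=\dim(\mf u\cap\mf p)$, computed with a fundamental Borel subgroup and a Cartan involution preserving it. Then $2q(X)$ is $\dim\mf p$ minus the split rank of the fundamental torus. The latter is the same for all inner forms, so \cite{Kot83} gives
\begin{equation}\label{eq:kot}
e(G_z)=(-1)^{q(G_z)-q(G)}.
\end{equation}
Using the base pair, define a character of $A$ by $\epsilon_G(a)=\det(a\,|\,\mf u\cap\mf p)$.

\begin{lem}\label{lem:eps}
We have $\epsilon_G(a)=(-1)^{q(G)-q(G^{a,\circ})}$.
\end{lem}
\begin{proof}
The automorphism $\tx{Ad}(\iota\mat i00{-i})$ commutes with $\theta$ and $A$ and interchanges $\mf u$ and $\bar{\mf u}$. So $\mf u\cap\mf p$ is isomorphic to its dual $\bar{\mf u}\cap\mf p$ as a representation of $A$. The non-real eigenvalues of $a$ thus come in inverse pairs, and the determinant is $-1$ raised to the codimension of $(\mf u\cap\mf p)^a$. This subspace has dimension $q(G^{a,\circ})$, since $C^{a,\circ}$ is a $\theta$-stable fundamental Borel subgroup of $G^{a,\circ}$.
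\end{proof}

\subsection{The $L$-embedding}\label{sub:emb}

Define ${}^L\jmath:{}^LS\to{}^LG$ by the identity on $\hat S=\hat T$ and by
\[ {}^L\jmath(\zeta)=2\rho(\zeta/|\zeta|)\rtimes\zeta\quad(\zeta\in\C^\times),\qquad{}^L\jmath(j)=\hat n(w_0)\rtimes j, \]
where $\hat n(w_0)$ is the Tits lift in $\hat G$. This is an $A$-equivariant homomorphism, since $\hat n(w_0)^2=2\rho(-1)$.

As $\sigma$ reverses the sign of every root, we obtain $A$-invariant $a$-data and $\chi$-data by setting
\begin{equation}\label{eq:data}
\mathsf a_{\pm\alpha}=\mp i,\qquad\chi_{\pm\alpha}(\zeta)=(\zeta/|\zeta|)^{\pm1}\qquad(\alpha>0).
\end{equation}
We use these data for complex roots as well as imaginary ones, and also for restricted roots.

\begin{lem}\label{lem:emb}
For $a\in A$ and the data \eqref{eq:data}, the embedding $\xi_S$ of \S\ref{sub:tf} is $\hat T^{a,\circ}$-conjugate to ${}^L\jmath$.
\end{lem}
\begin{proof}
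By \cite[\S2.5, \S2.6]{LS87} we have $\xi_S(\zeta)=\prod_\beta\beta(\zeta/|\zeta|)\rtimes\zeta$, where $\beta$ runs over the positive coroots of $\hat G^{a,\circ}$. Their sum is $2\rho$, as both pair to $2$ with each simple restricted root. On $W_\R$ the formulas for both embeddings lift to $(\hat G_{\tx{sc}})^a\rtimes W_\R$, and the lifts agree on $\C^\times$. So they differ by a cocycle of $\Gamma$ in $(\hat T_{\tx{sc}})^a$, for the Galois action coming from $S$. The cocharacter lattice of this torus has a basis permuted by $-\sigma$, namely the $a$-orbit sums of simple coroots of $\hat G$. It is therefore a product of induced modules and of copies of $\C^\times$ on which $\sigma$ acts by inversion. Both have trivial $H^1$.
\end{proof}

The embedding $\xi_S$ is only defined up to such conjugation, so we take $\xi_S={}^L\jmath$.

\section{Fundamental series of disconnected real groups}\label{sec:fund}

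\subsection{Cohomological induction}\label{sub:coh}

Let $y\in Z^1(S)$. Let $E$ be a finite group that acts on $G$ through $A$ and fixes $[y]\in H^1(S)$. Put $\mc G=[G\rtimes E]_y(\R)$ and $\mc S=[S\rtimes E]_y(\R)$. Both surject onto $E$. The group $\mc S$ is the stabilizer of $C$ in $\mc G$, and also the centralizer of $i\rho^\vee\in\mf s(\R)$. Choose a maximal compact subgroup $\mc K\subset\mc G$ whose real Lie algebra contains $i\rho^\vee$. In this section $\mf g=\mf k\oplus\mf p$ refers to $\mc K$. Put $\mc T=\mc K\cap\mc S$, with Lie algebra $\mf t$.

For a finite-dimensional representation $V$ of $\mc S$ let
\[ X(V)=\tx{Hom}_{\mf s+\mf u}(U(\mf g),V\otimes\det\mf u)_{\mc T\text{-finite}}, \]
and let $\mc R^k(V)$ be its image under the $k$-th derived Zuckerman functor from $(\mf g,\mc T)$-modules to $(\mf g,\mc K)$-modules. With $d=\dim(\mf u\cap\mf k)$ put
\[ \mc R(V)=\sum_k(-1)^{k-d}\mc R^k(V). \]
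Since $\mc T$ surjects onto $E$, this construction commutes with restriction to $G_y(\R)$, where it is the usual cohomological induction. We use the following facts from \cite[Ch.~V and VII]{KV95}.
\begin{enumerate}
\item[(R1)] Let $V$ be a character whose restriction to $S(\R)$ is $\tau$, and put $\lambda=d\tau+\rho$. Then $\mc R^k(V)$ has finite length and infinitesimal character $\lambda$. If $\tx{Re}\,\lambda$ is dominant, it vanishes for $k\ne d$, so that $\mc R(V)$ is a representation.
\item[(R2)] For a finite-dimensional representation $V'$ of $\mc G$ we have the equality of virtual representations $\mc R(V)\otimes V'=\mc R(V\otimes V'|_{\mc S})$.
\end{enumerate}
Real parts are taken with respect to $X^*(S)\otimes\R$, and dominant elements may be singular.

\subsection{The character on compact elements}

Call an element \emph{compact} if it lies in a compact subgroup. For discrete series the next formula is a case of Bouaziz's formula \cite{Bou87}. We include a proof, which follows the method of \cite{AS77}.

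\begin{pro}\label{pro:char}
For compact strongly regular $x\in\mc G$ we have
\[ \Theta_{\mc R(V)}(x)=(-1)^{q(G_y)}\sum_{\substack{g\in G_y(\R)/S(\R)\\ g^{-1}xg\in\mc S}}\frac{\tx{tr}(g^{-1}xg\,|\,V)}{\det(1-g^{-1}xg\,|\,\bar{\mf u})}. \]
\end{pro}
\begin{proof}
We may assume $x\in\mc K$. Let $\pi$ be a Hilbert representation of $\mc G$ of finite length and let $f\in C^\infty(\mc K)$. Then $\pi(f)$ is of trace class. The continuous function $g\mapsto\tx{tr}(\pi(g)\pi(f))$ agrees as a distribution with $g\mapsto\int_{\mc K}\Theta_\pi(gk)f(k)dk$. If $f$ is supported on regular elements, both can be evaluated at $g=1$. So $\Theta_\pi$ agrees on the regular elements of $\mc K$ with the distribution character of $\pi|_{\mc K}$.

As a representation of $\mc T$ we have $X(V)=V\otimes\det\mf u\otimes\tx{Sym}(\mf u)$. Its multiplicities are finite and grow polynomially. For an irreducible representation $W$ of $\mc K$, the space $\tx{Hom}_{\mc K}(W,\mc R^k(V))$ is the $k$-th cohomology of the finite-dimensional complex $\tx{Hom}_{\mc T}(\bigwedge^\bullet(\mf k/\mf t)\otimes W,X(V))$. By Frobenius reciprocity
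\[ (-1)^d\,\mc R(V)|_{\mc K}=\tx{Ind}_{\mc T}^{\mc K}Y,\qquad Y=\sum_k(-1)^k\textstyle\bigwedge^k(\mf k/\mf t)^*\otimes X(V). \]
The Koszul complex shows that the character of $\tx{Sym}(\mf u)$ multiplied by $\det(1-t\,|\,\mf u)$ is $1$. So on regular elements of $\mc T$ the character of $Y$ is the function
\[ \det(1-t\,|\,\mf k/\mf t)\,\frac{\tx{tr}(t|V)\det(t|\mf u)}{\det(1-t\,|\,\mf u)}=(-1)^{\dim\mf u}\det(1-t\,|\,\mf k/\mf t)\,\frac{\tx{tr}(t|V)}{\det(1-t\,|\,\bar{\mf u})}. \]
The conjugation map $\mc K\times_{\mc T}\mc T\to\mc K$ has Jacobian $\det(1-t\,|\,\mf k/\mf t)=|\det(1-t\,|\,\mf u\cap\mf k)|^2$, which is positive at regular elements. The induced character at $x$ is the sum over the fiber above $x$ of the displayed function divided by this Jacobian. Since $\dim\mf u-d=q(G_y)$, we obtain the stated formula, with the sum restricted to cosets represented in $\mc K$.

There are no other cosets. Indeed, if $g^{-1}xg\in\mc S$, then $gSg^{-1}$ is the centralizer of $G^x$ in $G$, and so is stable under the Cartan involution. The elliptic element $\tx{Ad}(g)i\rho^\vee$ then lies in $\mf k$, and elements of $\mf k(\R)$ that are conjugate under $G_y(\R)$ are conjugate under $\mc K\cap G_y(\R)$.
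\end{proof}

The sum runs over the Borel subgroups in the $G_y(\R)$-class of $C$ that are normalized by $x$.

\subsection{Linear independence}

Fix $z$, an element $a\in A^{[z]}$, and $\lambda\in\mf s^*$ with $\tx{Re}\,\lambda$ dominant and regular. Consider the $a$-fixed pairs $([y],\tau)$, where $[y]\in H^1(S)$ lies over $[z]$ and $\tau$ is a character of $S(\R)$ with $d\tau=\lambda-\rho$. For each of them choose an extension $\tilde\tau$ of $\tau$ to $[S\rtimes\<a\>]_y(\R)$. Let $\Theta_{y,\tau}$ be the character of $\mc R(\tilde\tau)$ on $[G\rtimes a]_z(\R)$.

\begin{lem}\label{lem:indep}
The functions $\Theta_{y,\tau}$ are linearly independent on the set of compact strongly regular elements.
\end{lem}
\begin{proof}
Suppose that $\Theta=\sum c_{y,\tau}\Theta_{y,\tau}$ vanishes on this set. Fix $y$, and assume as we may that $z=y$. Let $x\in\mc T$ lie above $a$, and put $x_t=x\cdot2\rho^\vee(e^{it})$. As $\rho^\vee$ is regular and $a$-fixed, $x_t$ is strongly regular for $t$ outside a discrete set.

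We apply Proposition \ref{pro:char} to all terms of $\Theta(x_t)$. The fundamental Borel subgroups normalized by $x_t$ are the $wC$, where $w$ is an element of the Weyl group of $S$ fixed by $a$ and $\sigma$. The numerator of a term belonging to $wC$ is a constant multiple of $e^{it\<w(\lambda-\rho),2\rho^\vee\>}$. Pairing each $a$-orbit of roots with its negative, we see that $\det(1-x_t\,|\,\bar{\mf u})/\det(1-x_t\,|\,w\bar{\mf u})$ is a constant multiple of $e^{it\<w\rho-\rho,2\rho^\vee\>}$. Therefore
\[ 0=\det(1-x_t\,|\,\bar{\mf u})\,\Theta(x_t)=\sum_wb_w\,e^{it\<w\lambda-\rho,2\rho^\vee\>},\qquad b_1=\pm\sum_\tau c_{y,\tau}\tilde\tau(x). \]
The real part of $\<w\lambda,2\rho^\vee\>$ is maximal only at $w=1$, so $b_1=0$. This holds for all $x$ in a coset of the maximal compact subgroup of $S(\R)$. Distinct characters $\tau$ with the same differential are distinct on that subgroup. Hence all $c_{y,\tau}$ vanish.
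\end{proof}

\section{$L$-packets of real disconnected groups}\label{sec:packets}

\subsection{Parameters in standard position}

Let $P=MN$ be a standard parabolic subgroup. In this section $(S,C)$ and ${}^L\jmath:{}^LS\to{}^LM$ are the base pair and the embedding for $M$, with its inherited pinning. Both are compatible with the stabilizer of $M$ in $A$. We say that $\varphi$ is in \emph{standard position} for $P$ if the following conditions hold.
\begin{enumerate}
\item[(P1)] $\varphi={}^L\jmath\circ\varphi_S$ for a parameter $\varphi_S$ of $S$. We write $\tau$ for its character and put $\lambda=d\tau+\rho$. Thus $\varphi(\zeta)=\zeta^\lambda\bar\zeta^{\sigma\lambda}\rtimes\zeta$.
\item[(P2)] Write $\tx{Re}\,\lambda=\lambda_++\lambda_-$ with $\sigma\lambda_\pm=\pm\lambda_\pm$. Then $\lambda_+$ is central for $\hat M$ and dominant for $\hat G$, and $\lambda_-$ is dominant for $\hat M$.
\item[(P3)] Let $\hat L$ be the centralizer of $\varphi(\C^\times)$ in $\hat G$, with the involution $\vartheta=\tx{Ad}(\varphi(j))$. Then $\hat T$ is a maximally $\vartheta$-split maximal torus of $\hat L$.
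\end{enumerate}
If $M=G$, then (P3) follows from (P1), because $\vartheta$ fixes no root.

\begin{pro}\label{pro:std}
Every parameter has a $\hat G$-conjugate $\varphi$ that is in standard position for an $A^{[\varphi]}$-stable $P$, and for which $\tilde S_\varphi\cap(\hat T\rtimes A)$ meets every connected component of $\tilde S_\varphi$.
\end{pro}
\begin{proof}
The group $\hat L$ is a Levi subgroup of $\hat G$, and $S_\varphi=\hat L^\vartheta$. Consider the Borel pairs $(T',B')$ of $\hat L$ such that $T'$ is $\vartheta$-stable and $B'$ lies in the open $S_\varphi^\circ$-orbit of the flag variety of $\hat L$. Such a torus $T'$ is maximally $\vartheta$-split. These pairs form a single $S_\varphi^\circ$-orbit, since a Borel subgroup contains a $\vartheta$-stable maximal torus, unique up to the connected group of $\vartheta$-fixed points in its unipotent radical. The group $\tilde S_\varphi$ acts on the set of these pairs. So $\tilde S_\varphi=S_\varphi^\circ\cdot Q$, where $Q$ is the stabilizer of one pair $(T',B')$.

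Let $\sigma$ act on $X_*(T')$ through $\vartheta$, and define $\lambda$ and $\lambda_\pm$ from $\varphi|_{\C^\times}$ as above. The group $Q$ commutes with $\sigma$. It fixes the real and imaginary parts of $\lambda$ and $\sigma\lambda$, and the sum of the $B'$-positive coroots of $\hat L$. No root of $\hat G$ kills all five of these vectors. So a generic real linear combination $v$ of them is regular and $Q$-fixed. Decompose $v=v_++v_-$ under $\sigma$. Call a root positive if the first of its values on
\[ \lambda_+,\quad v_+,\quad\lambda_-,\quad v_- \]
that is not zero is positive. This positive system is $Q$-stable. Conjugate $\varphi$ so that $T'=\hat T$ and the positive system is that of $\hat B$. Then $Q\subset\hat T\rtimes A$.

The roots that kill $\lambda_+$ and $v_+$ define a standard Levi subgroup $\hat M$. The pair $(\hat M,\hat M\hat B)$ is normalized by $Q$ and by $\varphi(W_\R)$. Hence it is stable under $A^{[\varphi]}$ and $\Gamma$, and $\varphi$ takes values in ${}^LM$. The element $\varphi(j)$ normalizes $\hat T$ and reverses the sign of each root of $\hat M$. So it lies in the image of ${}^L\jmath$, which gives (P1). Conditions (P2) and (P3) hold by construction.
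\end{proof}

For such $\varphi$ the equivariance of ${}^L\jmath$ identifies $\tilde S_\varphi\cap(\hat T\rtimes A)$ with the centralizer of $\varphi_S$ in $\hat S\rtimes A^{[\varphi]}$. Thus $A^{[\varphi]}$ fixes $\tau$. Since the kernel of $\hat{\bar G}\to\hat G$ lies in $\hat{\bar T}$, we obtain a surjection over $A^{[\varphi]}$
\begin{equation}\label{eq:surj}
\tilde{\mf S}_{\varphi_S}\longrightarrow\tilde{\mf S}_\varphi.
\end{equation}

\subsection{The connected case}

Let $\varphi$ be in standard position. For $y\in Z^1(S)$ put
\[ I(y)=\tx{Ind}_{P_y(\R)}^{G_y(\R)}\mc R(\tau), \]
where $\mc R$ is formed for $M_y$. The classification of Langlands, Knapp--Zuckerman and Shelstad \cite{Lan89,KZ82,She82} takes the following form.

\begin{thm}\label{thm:conn}
The representation $I(y)$ is non-zero if and only if $\eta_y$ factors through the surjection $\mf S_{\varphi_S}\to\mf S_\varphi$. In that case $I(y)=I_\pi$ for some $\pi=\pi(y)\in\Pi_\varphi(G_y)$. For each $z$, the map $[y]\mapsto\pi(y)$ is a bijection from the set of such classes lying over $[z]$ onto $\Pi_\varphi(G_z)$.
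\end{thm}

This is the formulation of \cite[Ch.~11--13]{ABV92}. See \cite[\S5.2, \S5.6]{Kal16} for the passage to rigid inner twists. We recall the dictionary. By independence of polarization \cite[Ch.~XI]{KV95}, $I(y)$ is the standard limit representation attached to $S\subset G_y$, the character $\tau$ shifted by $\rho$, and the positive imaginary roots. Condition (P3) is the finality condition on real roots. The representation vanishes exactly when some simple imaginary root $\alpha$ orthogonal to $\lambda$ is compact in $G_y$. By Lemma \ref{lem:large}, $\alpha$ is compact in $G_y$ exactly when $\eta_y(\alpha(-1))=-1$, where $\alpha$ is viewed as a cocharacter of $\hat{\bar S}$. These elements $\alpha(-1)$ generate the kernel of $\mf S_{\varphi_S}\to\mf S_\varphi$.

For $\pi=\pi(y)$ we write $\eta_\pi$ for the character $\eta_y$ of $\mf S_\varphi$.

\subsection{Canonical extensions and internal structure}\label{sub:can}

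Let $\varphi$ be as in Proposition \ref{pro:std}. The construction of $I(y)$ uses only $\varphi$, $P$, $y$ and the pinnings. By transport of structure, $a\in A$ carries the packet of $\varphi$ to that of $a\circ\varphi$, and $a\in A^{[\varphi]}$ carries $\pi(y)$ to $\pi(a(y))$. Let $\pi=\pi(y)\in\Pi_\varphi(G_z)$. Since distinct packets are disjoint, Theorem \ref{thm:conn} shows that the stabilizer $A_\pi$ of $\pi$ in $A^{[z]}$ is the stabilizer of $[y]$ in $A^{[\varphi]}$. This is also the stabilizer of $\eta_\pi$.

Let $E_\pi$ be the preimage of $A_\pi$ in $\tilde{\mf S}_\varphi$. Then
\[ [G\rtimes E_\pi]_y(\R)=[G\rtimes A_\pi]_y(\R)\times_{A_\pi}E_\pi, \]
and likewise for $P$, $M$ and $S$. Apply Proposition \ref{pro:tori} to $S\rtimes A_\pi$. The kernel of \eqref{eq:surj} lies in $\mf S_{\varphi_S}$ and is killed by $\eta_y$. So $\kappa_y$ descends to a character of $[S\rtimes E_\pi]_y(\R)$. Define
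\begin{equation}\label{eq:can}
I_\pi^{\tx{can}}=\tx{Ind}_{[P\rtimes E_\pi]_y(\R)}^{[G\rtimes E_\pi]_y(\R)}\ \mc R(\kappa_y\otimes\epsilon_M),
\end{equation}
and regard it as a representation of $[G\rtimes E_\pi]_z(\R)$. It extends $I_\pi\boxtimes\eta_\pi^{-1}$. It preserves the unique maximal submodule of $I_\pi$, so it has a quotient $\pi^{\tx{can}}$ extending $\pi\boxtimes\eta_\pi^{-1}$.

The Tate--Nakayama pairing is functorial and depends only on cohomology classes. Hence $I_\pi^{\tx{can}}$ does not depend on the choice of $y$ in its class, and conjugation by $[G\rtimes\tilde{\mf S}^{[z]}_\varphi]_z(\R)$ permutes the $I_\pi^{\tx{can}}$. Independence of the choice of standard position will follow from Theorem \ref{thm:main}.

Let $\eta_0$ be an irreducible representation of $E_\pi$ on which $\mf S_\varphi$ acts by $\eta_\pi$. Then $\pi^{\tx{can}}\otimes\eta_0$ descends to $[G\rtimes A_\pi]_z(\R)$. Put
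\[ \tilde\pi=\tx{Ind}_{[G\rtimes A_\pi]_z(\R)}^{\tilde G_z(\R)}(\pi^{\tx{can}}\otimes\eta_0),\qquad\eta_{\tilde\pi}=\tx{Ind}_{E_\pi}^{\tilde{\mf S}_\varphi^{[z]}}\eta_0. \]

\begin{thm}\label{thm:llc}
The assignment $\tilde\pi\mapsto\eta_{\tilde\pi}$ is a bijection from $\Pi_\varphi(\tilde G_z)$ onto the set of irreducible representations of $\tilde{\mf S}_\varphi^{[z]}$ that contain $\eta_\pi$ for some $\pi\in\Pi_\varphi(G_z)$. As $\varphi$ runs over the $\hat G\rtimes A^{[z]}$-conjugacy classes of parameters, these packets partition the admissible dual of $\tilde G_z(\R)$.
\end{thm}
\begin{proof}
The functor $\eta_0\mapsto\pi^{\tx{can}}\otimes\eta_0$ is an equivalence from $\eta_\pi$-isotypic representations of $E_\pi$ to $\pi$-isotypic representations of $[G\rtimes A_\pi]_z(\R)$. Its inverse is $\tx{Hom}_{G_z(\R)}(\pi^{\tx{can}},-)$. Clifford theory on both sides gives a bijection between the irreducible representations lying above $\pi$ and those lying above $\eta_\pi$. It depends only on the orbit of $\pi$ under $A^{[\varphi]}\cap A^{[z]}$. The map $\pi\mapsto\eta_\pi$ is injective and equivariant for this group, so taking the union over all orbits proves the first claim. The second follows from the connected case and the $A$-equivariance of packets.
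\end{proof}

\section{Character identities}\label{sec:charid}

\subsection{Statement of main result}

\begin{thm}\label{thm:main}
Let $\varphi$ be any $L$-parameter and let $z\in Z^1(G)$. Let $\tilde s\in\tilde S_\varphi^{+,[z]}$ be semi-simple with image $a^{-1}\in A$. For every strongly regular $\tilde\delta\in[G\rtimes a]_z(\R)$ we have
\begin{equation}\label{eq:main}
e(G_z)\sum_{\substack{\pi\in\Pi_\varphi(G_z)\\ a\in A_\pi}}\Theta_{I_\pi^{\tx{can}}}(\tilde\delta,\tilde s^{-1})=\sum_\gamma\Delta(\gamma_1,\tilde\delta)\,S\Theta_{\varphi_1}(\gamma_1).
\end{equation}
These identities determine the extensions $I_\pi^{\tx{can}}$ of $I_\pi\boxtimes\eta_\pi^{-1}$ uniquely.
\end{thm}

\begin{cor}
Let $\varphi$ be tempered. If $\tilde f\in C_c^\infty(\tilde G_z(\R))$ and $f_1$ match in the sense of \cite[\S4.12]{Kal22}, then
\[ e(G_z)\sum_{\tilde\pi\in\Pi_\varphi(\tilde G_z)}\tx{tr}\,\eta_{\tilde\pi}(\tilde s)\,\Theta_{\tilde\pi}(\tilde f)=S\Theta_{\varphi_1}(f_1). \]
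\end{cor}
\begin{proof}
Here $I_\pi^{\tx{can}}=\pi^{\tx{can}}$. Read as an identity of distributions, \eqref{eq:main} is the identity of \cite[Conjecture 7.2.1]{Kal22}. It implies the displayed one by \cite[\S7.2]{Kal22}.
\end{proof}

The rest of this section is the proof of Theorem \ref{thm:main}.

\subsection{Parabolic descent}

Let $P=MN$ be standard and $a$-stable, and let $z\in Z^1(M)$. For an invariant function $\Theta$ on $[M\rtimes a]_z(\R)$ define $\tx{Ind}\,\Theta$ by
\begin{equation}\label{eq:ind}
|D_G(\tilde\delta)|^{1/2}\,\tx{Ind}\,\Theta(\tilde\delta)=\sum_{\tilde\delta_M}|D_M(\tilde\delta_M)|^{1/2}\,\Theta(\tilde\delta_M).
\end{equation}
The sum runs over the $M_z(\R)$-classes in $[M\rtimes a]_z(\R)$ that lie in the $G_z(\R)$-class of $\tilde\delta$. This is the formula for twisted characters of induced representations \cite[\S7]{Bou87}. It does not change if $P$ is replaced by its opposite.

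\begin{pro}\label{pro:descent}
Suppose that $\varphi$ takes values in ${}^LM$ and that $\tilde s\in\hat{\bar M}\rtimes a^{-1}$. If $[z]$ does not come from $H^1(M)$, then $\mc L(\varphi,\tilde s)=0$. If $z\in Z^1(M)$, then $\mc L(\varphi,\tilde s)=\tx{Ind}\,\mc L^M(\varphi,\tilde s)$, where $\mc L^M$ is formed for $M$.
\end{pro}
\begin{proof}
The group $\hat M$ is the centralizer of a dominant cocharacter fixed by $\Gamma$ and $a$. This cocharacter lies in $\hat H$ and commutes with $\varphi$. It determines a parabolic subgroup $M_HN_H$ of $H$, where $M_H$ is the endoscopic group of $M$ attached to $(\varphi,\tilde s)$. The $z$-pair restricts to one for $M_H$, and $S\Theta_{\varphi_1}$ is induced from the corresponding stable character $S\Theta^M_{\varphi_1}$. Put $\Delta^0=\Delta\cdot\Delta_{IV}$. The stable form of \eqref{eq:ind} for $H_1$ gives
\begin{equation}\label{eq:desc}
|D_G(\tilde\delta)|^{1/2}\mc L(\varphi,\tilde s)(\tilde\delta)=\sum_\gamma\Delta^0(\gamma_1,\tilde\delta)\,|D_{M_H}(\gamma)|^{1/2}S\Theta^M_{\varphi_1}(\gamma_1),
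\end{equation}
where $\gamma$ runs over the stable classes of $M_H(\R)$ that are norms of $\tilde\delta$ relative to $G$.

For such a $\gamma$ choose an admissible isomorphism $S^H\to S_a$ relative to $M$. It is admissible relative to $G$, with the Borel subgroups enlarged by $N$ and $N_H$. Let $g$ and $y=z^g\in Z^1(S)$ be as in \S\ref{sub:tf}. Since $S\subset M$, the class $[z]$ comes from $H^1(M)$. This proves the first claim.

Now let $z\in Z^1(M)$. By injectivity of $H^1(M)\to H^1(G)$ we have $y=z^m$ with $m\in M(\C)$. Then $mg^{-1}\in G_z(\R)$ conjugates $\tilde\delta$ to an element $\tilde\delta_M$ that has norm $\gamma$ relative to $M$. Two such elements are conjugate under both $M(\C)$ and $G_z(\R)$, and their centralizers lie in $M$. So they are conjugate under $M_z(\R)$. The sum in \eqref{eq:desc} is therefore a double sum over the classes $\tilde\delta_M$ in \eqref{eq:ind} and their norms relative to $M$.

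It remains to see that $\Delta^0(\gamma_1,\tilde\delta_M)$ is the same for $G$ and $M$. The roots of $S$ in $N$ form a set stable under $\Gamma$ and $a$. So we can extend the data for $M$ by $\mathsf a_{\pm\alpha}=\pm1$ and $\chi_{\pm\alpha}=1$ for $\alpha$ in $N$. These roots then contribute nothing to $\Delta_{II}$. Since $\sigma$ does not change their sign, they contribute nothing to the splitting cocycle or to the $L$-embeddings. So $\Delta_I$ and $\Delta_{III}$ agree. Finally $\varepsilon$ agrees, since $r(X)$ does not change when $X$ is replaced by a Levi subgroup.
\end{proof}

\subsection{Dependence on the endoscopic element}\label{sub:const}

Let $\Sigma$ be the identity component of $S_\varphi^+$, a connected reductive group. The element $\tilde s$ normalizes a Borel pair $(T_\Sigma,B_\Sigma)$ of $\Sigma$, and $D=T_\Sigma^{\tilde s,\circ}$ is a maximal torus of $\Sigma^{\tilde s,\circ}$. A generic cocharacter of $D$ defines a parabolic subgroup of $\hat G$ with Levi factor $\hat M=\tx{Cent}(D,\hat G)$. Both are normalized by $\tilde s$ and $\varphi(W_\R)$. After conjugating them to be standard, we are in the situation of Proposition \ref{pro:descent}.

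\begin{cor}\label{cor:const}
The function $\mc L(\varphi,\tilde s)$ depends only on the image of $\tilde s$ in $\tilde{\mf S}_\varphi$.
\end{cor}
\begin{proof}
A semi-simple element of $\Sigma\tilde s$ normalizes some Borel pair of $\Sigma$, so it is $\Sigma$-conjugate to an element of $T_\Sigma\tilde s$. As $T_\Sigma=D\cdot(1-\tilde s)T_\Sigma$, it is even conjugate to $d\tilde s$ with $d\in D$. By Proposition \ref{pro:descent} it suffices to show $\mc L^M(\varphi,d\tilde s)=\mc L^M(\varphi,\tilde s)$. The element $d$ is central in $\hat{\bar M}$, so the endoscopic group and all terms of $\Delta$ other than $\Delta_{III}$ are unchanged. The term $\Delta_{III}$ is multiplied by $\eta_y(d)^{\pm1}$. This is $1$, because $D$ is connected.
\end{proof}

\subsection{Fundamental parameters: compact elements}\label{sub:compact}

In this subsection and the next we assume that $\varphi$ is in standard position for $P=G$, and that $\tilde s\in\hat{\bar T}\rtimes a^{-1}$. We replace $A$ by $\<a\>$. Define a function on $[G\rtimes a]_z(\R)$ by
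\[ \Xi(\varphi,\tilde s)=e(G_z)\,\epsilon_G(a)\sum_{[y]}\Theta_{\mc R(\kappa_y)}(\,\cdot\,,\tilde s^{-1}). \]
Here $[y]$ runs over the $a$-fixed classes in $H^1(S)$ lying over $[z]$, and $\mc R$ is formed with the subgroup $E\subset\tilde{\mf S}_{\varphi_S}$ generated by $\tilde s$.

Let $(S^H,C^H)$ be a base pair of $H$. Together with $(S,C)$ it determines an admissible isomorphism $S^H\to S_a$. This is defined over $\R$. Indeed, $\varphi(j)\in\mc H$ normalizes $\hat T^{a,\circ}$ and carries $\hat B\cap\hat H$ to its opposite, so it induces the Galois action on both dual tori. We use this isomorphism and the data \eqref{eq:data}, which induce the same kind of data for $H$.

By Lemma \ref{lem:emb} for $G$ and for $H_1$, formula \eqref{eq:d3} applies, and $\varphi_1$ is in standard position for the parabolic subgroup $H_1$, with character $\tau_1$. So Theorem \ref{thm:conn} gives
\begin{equation}\label{eq:stable}
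S\Theta_{\varphi_1}=\sum\Theta_{\mc R(\tau_1)},
\end{equation}
with one term for each $H_1(\R)$-class of fundamental Borel subgroups.

\begin{lem}\label{lem:tf}
Let $\gamma\in S^H(\R)$ be a norm of $\tilde\delta$, with $g$ and $y=z^g$ as in \S\ref{sub:tf}. Then
\[ \Delta(\gamma_1,\tilde\delta)\,\frac{(-1)^{q(H)}\tau_1(\gamma_1)}{\det(1-\gamma\,|\,\bar{\mf u}^H)}=(-1)^{q(G^{a,\circ})}\,\frac{\kappa_y(g^{-1}\tilde\delta g,\tilde s^{-1})}{\det(1-g^{-1}\tilde\delta g\,|\,\bar{\mf u})}. \]
\end{lem}
\begin{proof}
In the definition of $\Delta_I$ we have $x=2\rho^\vee(-i)$ and $\omega=w_0$. So the splitting cocycle is trivial by Lemma \ref{lem:h}, and $\Delta_I=1$. The term $\Delta_{III}$ is given by \eqref{eq:d3}.

Let $d_G$ and $d_H$ be the determinants on the right and on the left. Since $a$ preserves a pinning of $(S,C)$, we have by \cite[\S1.3]{KS99}
\[ d_G=\prod_{\tx{R1},\tx{R2}}(1-N\alpha(\delta))\prod_{\tx{R3}}(1+N\alpha(\delta)), \]
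with products over the $a$-orbits of negative roots. These orbits represent the $\Gamma$-orbits that index $\Delta_{II}^G$. For them $\mathsf a_\alpha=i$ and $\chi_\alpha(\zeta)=|\zeta|/\zeta$. Write $n(X)$ for the number of positive roots of a group $X$. There are $n(G^{a,\circ})$ negative orbits of types R1 and R2, so $\Delta_{II}^G=i^{-n(G^{a,\circ})}|d_G|/d_G$. Complex conjugation of $G_y$ interchanges $\mf u$ and $\bar{\mf u}$, so $|D_G(\tilde\delta)|^{1/2}=|d_G|$. The same applies to $H$, and we obtain
\[ \varepsilon\,\Delta_{II}\Delta_{IV}^{-1}=i^{\,(n-r)(H)-(n-r)(G^{a,\circ})}\,d_H/d_G. \]
For a quasi-split group $X$ let $l(X)$ be the dimension of the anisotropic part of a fundamental torus. Computing $\dim\mf p$ once from the Iwasawa decomposition and once from a fundamental Borel subgroup gives
\[ n(X)-r(X)=\dim\mf p-\tx{rank}\,X=2q(X)-l(X). \]
The tori $S^H$ and $S^{a,\circ}$ are isogenous, so $l(H)=l(G^{a,\circ})$. The power of $i$ is therefore $(-1)^{q(H)-q(G^{a,\circ})}$.
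\end{proof}

\begin{pro}\label{pro:compact}
The functions $\Xi(\varphi,\tilde s)$ and $\mc L(\varphi,\tilde s)$ agree at every compact strongly regular $\tilde\delta$.
\end{pro}
\begin{proof}
Let $\mc F$ be the set of fundamental Borel subgroups of $G_z$ normalized by $\tilde\delta$. The class in $H^1(S)$ of each of them is fixed by $a$. By Proposition \ref{pro:char}, formula \eqref{eq:kot} and Lemma \ref{lem:eps}, the value $\Xi(\varphi,\tilde s)(\tilde\delta)$ is the sum over $gCg^{-1}\in\mc F$ of the right hand side of Lemma \ref{lem:tf}.

Every norm $\gamma$ of $\tilde\delta$ is compact, because a power of $\gamma$ is the image of a power of $\tilde\delta$ under a homomorphism of tori. We may choose the lift $\gamma_1$ compact as well. By \eqref{eq:stable} and Proposition \ref{pro:char}, $S\Theta_{\varphi_1}(\gamma_1)$ is a sum over all fundamental Borel subgroups $C'$ of $H$ that contain $\gamma$. Each pair $(\gamma,C')$ is stably conjugate to a unique pair $(\gamma',C^H)$ with $\gamma'\in S^H(\R)$. So $\mc L(\varphi,\tilde s)(\tilde\delta)$ is the sum of the left hand side of Lemma \ref{lem:tf} over all norms $\gamma\in S^H(\R)$ of $\tilde\delta$.

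The two index sets correspond. For a norm $\gamma\in S^H(\R)$ the element $g$ is unique up to $S(\C)$, by strong regularity, and $gCg^{-1}\in\mc F$ because $z^g\in Z^1(S)$. Conversely, let $gCg^{-1}\in\mc F$ with $y=z^g\in Z^1(S)$. Then $g^{-1}\tilde\delta g$ lies in $[S\rtimes a]_y(\R)$, and its image in $S_a$ is a real point and a norm of $\tilde\delta$.
\end{proof}

\subsection{Fundamental parameters: all elements}

\begin{pro}\label{pro:fund}
Under the assumptions of \S\ref{sub:compact} we have $\Xi(\varphi,\tilde s)=\mc L(\varphi,\tilde s)$.
\end{pro}
\begin{proof}
For a character $\nu$ of $S_a(\R)$, let $\varphi^\nu$ be obtained by multiplying $\varphi_S$ by a cocycle $W_\R\to\hat T^{a,\circ}$ corresponding to $\nu$. It commutes with $\tilde s$ and gives the same $\mc H$ and the same $\Delta$. The character $\tau_1$ is multiplied by $\nu$. By \eqref{eq:d3}, $\kappa_y(\delta\rtimes a,\tilde s^{-1})$ is multiplied by $\nu(\delta)$.

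The element $\lambda_+$ lies in $X^*(G)\otimes\R$ and is fixed by $a$ and $\Gamma$. It defines positive characters $|\lambda_+|$ of $G(\C)\rtimes\<a\>$ and of $H(\R)$, which agree on an element and its norms. Taking $\nu=|\lambda_+|^{-1}$ multiplies both sides by this character. So we may assume that $\varphi$ is bounded.

Suppose first that $\tx{Re}\,\lambda$ is regular. By Theorem \ref{thm:wald} the difference $\Xi-\mc L$ is a linear combination of twisted characters of irreducible tempered representations with infinitesimal character $\lambda$. Let $\varphi'$ be the parameter of one of them, conjugated so that its exponent on $\C^\times$ is $\lambda$. Then $\varphi'(j)$ normalizes $\hat T$, and boundedness forces it to send $\tx{Re}\,\lambda$ to $-\tx{Re}\,\lambda$. So $\varphi'$ is in standard position for $P=G$. It is unique in this form up to $\hat T$-conjugacy. By Theorem \ref{thm:conn}, the representations in question are thus indexed without repetition by pairs $([y],\tau')$ with $d\tau'=\lambda-\rho$. The $a$-stable ones correspond to $a$-fixed pairs. So $\Xi-\mc L$ lies in the span of the functions in Lemma \ref{lem:indep}. It vanishes by that lemma and Proposition \ref{pro:compact}.

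In general, $2\rho$ is an algebraic character of $S_a$ that is unitary on $S_a(\R)$, and the case just treated applies to $\varphi^{2\rho}$. Let $V$ be the irreducible representation of $G$ with lowest weight $-2\rho$, extended so that $a$ fixes the lowest weight vector. By \eqref{eq:mult},
\[ \Theta_V\cdot\Xi(\varphi^{2\rho},\tilde s)=\tx{Lift}\big(\Theta_V^H\cdot S\Theta_{\xi_1\circ\varphi^{2\rho}}\big). \]
Expand both products by (R2) and \eqref{eq:stable}, and group the terms by infinitesimal character. On $H_1(\R)$ each group is stable, being an eigencomponent of a stable virtual character. By (R1) and Theorem \ref{thm:wald}(2), a weight $\mu$ of $V$ contributes on either side to the infinitesimal character $\lambda+2\rho+\mu$. Now $2\rho+\mu$ is a sum of positive roots and $\tx{Re}\,\lambda$ is dominant. For a Weyl-invariant norm we therefore have $\|\tx{Re}\,\lambda+2\rho+\mu\|>\|\tx{Re}\,\lambda\|$ unless $\mu=-2\rho$. The components with infinitesimal character $\lambda$ are thus $\Xi(\varphi,\tilde s)$ on the left and $\mc L(\varphi,\tilde s)$ on the right.
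\end{proof}

\subsection{Completion of proof}

Let $\varphi$ and $P=MN$ be as in Proposition \ref{pro:std}. Both sides of \eqref{eq:main} depend only on the image of $\tilde s$ in $\tilde{\mf S}_\varphi$, by Corollary \ref{cor:const}. By \eqref{eq:surj} we may assume $\tilde s\in\hat{\bar T}\rtimes a^{-1}$.

If $[z]$ does not come from $H^1(M)$, then $\Pi_\varphi(G_z)$ is empty, and the right hand side vanishes by Proposition \ref{pro:descent}. Otherwise we may take $z\in Z^1(M)$, and $a$ fixes its class in $H^1(M)$. Proposition \ref{pro:descent}, and Proposition \ref{pro:fund} applied to $M$, give
\[ \mc L(\varphi,\tilde s)=\tx{Ind}\,\Xi^M(\varphi,\tilde s)=e(M_z)\sum_{[y]}\tx{Ind}\,\Theta_{\mc R(\kappa_y\otimes\epsilon_M)}(\,\cdot\,,\tilde s^{-1}). \]
The classes with $I(y)=0$ contribute nothing. The others correspond to the $\pi\in\Pi_\varphi(G_z)$ with $a\in A_\pi$, and they contribute the characters of \eqref{eq:can}. Since $e(M_z)=e(G_z)$, this is \eqref{eq:main}.

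For uniqueness, recall that if $\pi,\pi'$ lie in one packet, then $\pi$ occurs in $I_{\pi'}$ only for $\pi=\pi'$, and then once. So $I_\pi$ has only scalar endomorphisms, and the summands in \eqref{eq:main} are linearly independent. Two extensions of $I_\pi\boxtimes\eta_\pi^{-1}$ differ by a character of $A_\pi$, and \eqref{eq:main} forces this character to be trivial. \qed

\section{The Whittaker normalization}\label{sec:whit}

\subsection{Statement}

In this section $z=1$. Let $\tx{Wh}(\pi)$ be the space of continuous $(U(\R),\psi)$-equivariant functionals on the smooth globalization of $\pi$. We use three facts about connected groups.
\begin{enumerate}
\item[(W1)] The functor $\tx{Wh}$ is exact \cite{Kos78}, \cite[\S8]{CHM00}.
\item[(W2)] Let $\bar P$ be opposite to a standard parabolic subgroup $MN$. Restriction to functions supported on the open cell $\bar P(\R)N(\R)$ gives a natural isomorphism $\tx{Wh}(\tx{Ind}_{\bar P}^G\pi_M)\to\tx{Wh}(\pi_M)$ \cite[\S15.6]{Wal92}.
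\item[(W3)] For every $\varphi$ we have $\sum_{\pi\in\Pi_\varphi(G)}\dim\tx{Wh}(I_\pi)=1$. For discrete $\varphi$ this follows from \cite{Kos78,Vog78}, see \cite[\S3.3]{AK24}. The general case follows from (W1) and (W2).
\end{enumerate}
Let $\pi_\psi\in\Pi_\varphi(G)$ be the member singled out by (W3). It is fixed by $A^{[\varphi]}$.

\begin{thm}\label{thm:whit}
We have $\eta_{\pi_\psi}=1$, so that $I_{\pi_\psi}^{\tx{can}}$ is a representation of $G(\R)\rtimes A^{[\varphi]}$. In this representation $A^{[\varphi]}$ fixes the Whittaker functionals.
\end{thm}

Thus for tempered $\varphi$ the trivial representation of $\tilde{\mf S}_\varphi$ corresponds to the Whittaker extension of $\pi_\psi$, induced from $G(\R)\rtimes A^{[\varphi]}$ to $\tilde G(\R)$.

\subsection{Whittaker traces}

Let a cyclic group $\<e\>$ of finite order act on $G$, with $e$ acting as $a$. For a representation $\pi$ of $G(\R)\rtimes\<e\>$ consider the trace of $e$ on the dual of $\tx{Wh}(\pi)$. It is additive by (W1). An irreducible $\pi$ whose restriction to $G(\R)$ is reducible is induced from a proper subgroup containing $G(\R)$, so both this trace and the character on $G(\R)\rtimes e$ vanish. The trace therefore defines a linear form $\tx{wh}$ on twisted virtual characters of $G(\R)\rtimes a$. By (W2) and \eqref{eq:ind}, for $a$-stable $M$ we have
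\begin{equation}\label{eq:whind}
\tx{wh}(\tx{Ind}\,\Theta)=\tx{wh}(\Theta).
\end{equation}

\begin{lem}\label{lem:whmult}
For an algebraic representation $V$ of $G\rtimes\<a\>$ we have $\tx{wh}(\Theta_V\cdot\Theta)=\tx{tr}(a|V)\,\tx{wh}(\Theta)$.
\end{lem}
\begin{proof}
Filter $V$ by $a$-stable $U$-submodules such that $U$ acts trivially on $\tx{gr}\,V$. This gives a filtration of $\tx{Wh}(\pi\otimes V)$ and a natural injection
\[ \tx{gr}\,\tx{Wh}(\pi\otimes V)\to\tx{Wh}(\pi)\otimes(\tx{gr}\,V)^*. \]
It suffices to show that this is bijective for each representation $\pi$ of $G(\R)$. The dimension of the cokernel is additive in $\pi$ by (W1). It vanishes for a principal series $\pi$ by (W2), since then $\pi\otimes V$ is filtered by $\dim V$ principal series. Every irreducible representation is a subquotient of a principal series, so it always vanishes.
\end{proof}

By Theorem \ref{thm:main}, the lift of any genuine stable virtual character is a twisted virtual character. Put
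\[ c(\varphi,\tilde s)=\tx{wh}(\mc L(\varphi,\tilde s)). \]
By \eqref{eq:main} and (W3), this is the scalar by which $(1\rtimes a,\tilde s^{-1})$ acts on the dual of the line $\tx{Wh}(I^{\tx{can}}_{\pi_\psi})$. In particular $|c(\varphi,\tilde s)|=1$. Theorem \ref{thm:whit} is equivalent to the assertion that $c(\varphi,\tilde s)=1$ for all semi-simple $\tilde s\in\tilde S_\varphi^+$.

\subsection{Groups of type $A_1$}

\begin{lem}\label{lem:a1}
If the absolute root system of $G$ is a sum of copies of $A_1$, then $c(\varphi,\tilde s)=1$.
\end{lem}
\begin{proof}
By Proposition \ref{pro:std}, Corollary \ref{cor:const}, Proposition \ref{pro:descent} and \eqref{eq:whind}, we may assume that we are in the situation of \S\ref{sub:compact}. Consider $\Pi=\mc R(\kappa_1\otimes\epsilon_G)$, formed with the Cartan involution of \S\ref{sub:base}, and put $e=(1\rtimes a,\tilde s^{-1})$. The bottom layer of $\Pi$ \cite[\S V.6]{KV95} contains a vector $v\ne0$ killed by $\mf u\cap\mf k$, on which $\mc T$ acts by the $\mf k$-dominant character $\kappa_1\cdot\epsilon_G\cdot\det(\,\cdot\,|\,\mf u\cap\mf p)$. Since $\kappa_1(e)=1$, the vector $v$ is fixed by $e$. So are its translates $v_b$ by $\iota\mat b00{b^{-1}}$ for $b>0$. By (W3) it suffices to find a Whittaker functional that does not vanish on some $v_b$.

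The group $G_{\tx{sc}}(\R)$ is a product of copies of $\tx{SL}_2(\R)$ and $\tx{SL}_2(\C)$ with their standard pinnings, and $\iota$ is the diagonal embedding. Under this group $v$ generates a direct summand of $\Pi$. This summand is the tensor product of the corresponding representations of the factors, and $v$ is a pure tensor. It is thus enough to show, for each of the two groups, that a Whittaker function $W$ of $v$ is non-zero at $\mat b00{b^{-1}}$ for all large $b$. In both cases the element $h\mat{e^{it}}00{e^{-it}}h^{-1}=\mat{\cos t}{\sin t}{-\sin t}{\cos t}$ acts on $v$ by $e^{int}$ with $n\ge0$.

For $\tx{SL}_2(\R)$, the vector $v$ is the lowest weight vector of a holomorphic discrete series or its limit. This representation is $\psi$-generic, and $W\mat b00{b^{-1}}=b^ne^{-2\pi b^2}$.

For $\tx{SL}_2(\C)$, the representation is an irreducible unitary principal series whose lowest $K$-type has dimension $n+1$. The vector of weight $n$ in this $K$-type is
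\[ f(g)=\int_{\C^\times}\phi((0,t)g)\,(t/|t|)^{-n}|t|^{\nu+2}d^\times t,\qquad\phi(x_1,x_2)=(x_2-ix_1)^ne^{-2\pi(|x_1|^2+|x_2|^2)}, \]
for a suitable $\nu\in i\R$. For large $\tx{Re}\,\nu$ its Jacquet integral is
\[ W\mat b00{b^{-1}}=\int_{\C^\times}\int_\C\phi(tb,tx/b)\,e^{-2\pi i(x+\bar x)}(t/|t|)^{-n}|t|^{\nu+2}\,dx\,d^\times t. \]
Substitute $x_2=tx/b$. For a holomorphic polynomial $p$, the integral of $p(x_2)e^{-2\pi|x_2|^2-2\pi i(\xi x_2+\bar\xi\bar x_2)}$ over $\C$ is a fixed multiple of $p(-i\bar\xi)e^{-2\pi|\xi|^2}$. Here $\xi=b/t$ and $p(-i\bar\xi)=(-ib)^n(t+\bar t^{-1})^n$. So, up to a non-zero constant,
\[ W\mat b00{b^{-1}}=b^{n+2}\int_0^\infty(r+r^{-1})^n\,r^\nu e^{-2\pi b^2(r^2+r^{-2})}\,\frac{dr}r. \]
This holds for $\nu\in i\R$ by analytic continuation. For large $b$ the integral concentrates at $r=1$ and is non-zero.
\end{proof}

\subsection{The general case}\label{sub:ind}

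We prove $c(\varphi,\tilde s)=1$ by induction on $\dim G$. Let $D$ be the torus of \S\ref{sub:const}.

\medskip\noindent\emph{Case 1: $D$ is not central in $\hat{\bar G}$.} Its centralizer is a proper Levi subgroup. The claim follows from Proposition \ref{pro:descent}, \eqref{eq:whind} and the induction hypothesis. This case includes all pairs for which $\varphi_1$ is not discrete.

\medskip\noindent\emph{Case 2: $D$ is central and $H$ is a torus.} We may assume $\tilde s=s\rtimes a^{-1}$ with $s\in\hat{\bar T}$, so that $\hat H=\hat T^{a,\circ}$. The element $\varphi(j)$ normalizes $\hat H$, and hence its centralizer $\hat T$. Since $D$ is central, $\varphi(j)$ acts by $-1$ on the restrictions of the roots to $\hat H$. So it sends each $a$-orbit $O$ of roots of $\hat G$ to $-O$. Let $c_O$ be the scalar by which $\tilde s^{|O|}$ acts on the root spaces in $O$. As $\varphi(j)$ commutes with $\tilde s$, we have $c_O=c_{-O}=c_O^{-1}$. As $\hat H$ is a torus, $c_O\ne1$. Hence $c_O=-1$ for all $O$.

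Now $c_O=N\alpha(s)$ in types R1 and R2, and $c_O=-N\alpha(s)$ in type R3. Orbits of types R2 and R3 come in pairs with the same sum $N\alpha$, so they cannot occur. The sums $N\alpha$ are then the coroots of $G^{a,\circ}$. They all take the value $-1$ at $s$, so none is the sum of two others. Every positive root of $G^{a,\circ}$ is therefore simple, and the same follows for $G$. Lemma \ref{lem:a1} applies.

\medskip\noindent\emph{Case 3: $D$ is central and $H$ is not a torus.} Then $\varphi_1$ is discrete. It is given by a character $\tau_1$ of an elliptic torus $S^{H_1}(\R)$, as in \eqref{eq:stable}. The derived group of $H_1$ is simply connected, so we can write $\tau_1=\omega\cdot\mu_1$, with $\omega$ a character of $H_1(\R)$ and $\mu_1\in X^*(S^{H_1})$ dominant. Identify $X=X^*(S^H)$ with $X^*(T)^a$ by means of the Borel pairs. For $\nu\in X$ let $\Phi_\nu$ be the product of $\omega$ with the virtual character that Weyl's formula attaches to the weight $\mu_1+\nu$. It is genuine and stable. Put
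\[ p(\nu)=\tx{wh}(\tx{Lift}(\Phi_\nu)). \]

We first show that $p$ is a polynomial on $X$. Let $V$ and $m_\mu$ be as in \S\ref{sub:lift}. Weyl's formula gives $\Theta_V^H\Phi_\nu=\sum_\mu m_\mu\Phi_{\nu+\mu}$. So \eqref{eq:mult} and Lemma \ref{lem:whmult} give
\[ \sum_\mu m_\mu\,p(\nu+\mu)=\Big(\sum_\mu m_\mu\Big)p(\nu). \]
Every dominant element of $X^*(T)^a$ occurs as a highest weight with coefficient $1$, so the elements $\sum m_\mu\mu$ span $\C[X]^{\Omega^a}$. Let $\C[X]$ act on functions by translation. Then $p$ is killed by the ideal generated by the invariants that vanish at $1\in T_a$. The zero set of this ideal is the $\Omega^a$-orbit of $1$, which is $\{1\}$. So $p$ is killed by a power of the augmentation ideal, and hence is a polynomial.

Let $\nu$ be dominant for $H$. The character $\tau_1\nu$ gives a discrete parameter $\xi_1\circ\varphi^\nu$ of $H_1$, with $\varphi^0=\varphi$. Its stable character agrees with $(-1)^{q(H)}\Phi_\nu$ on regular elliptic elements. By \S\ref{sub:not},
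\[ S\Theta_{\xi_1\circ\varphi^\nu}-(-1)^{q(H)}\Phi_\nu=\sum_kn_k\,S\Theta_{\xi_1\circ\varphi'_k}, \]
where no $\xi_1\circ\varphi'_k$ is discrete. Since $H$ is not a torus, a finite-dimensional representation of $H_1(\R)$ has no Whittaker functionals. Applying $\dim\tx{Wh}$ for $H_1$ and using (W3), we find $\sum n_k=1$. Now apply $\tx{wh}\circ\tx{Lift}$. Case 1 gives $c(\varphi'_k,\tilde s)=1$ for all $k$, so
\begin{equation}\label{eq:cp}
c(\varphi^\nu,\tilde s)-(-1)^{q(H)}p(\nu)=1.
\end{equation}
As $|c|=1$, the polynomial $p$ is bounded on the dominant cone. It is therefore constant. Let $w$ be a reflection in the Weyl group of $H$, and let $\nu=w(\mu_1+\rho_H)-(\mu_1+\rho_H)\in X$. Then $\Phi_\nu=-\Phi_0$, so the constant is zero. Now \eqref{eq:cp} with $\nu=0$ gives $c(\varphi,\tilde s)=1$. This completes the proof of Theorem \ref{thm:whit}. \qed

\subsection{Complex groups}

\begin{thm}
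Theorems \ref{thm:llc}, \ref{thm:main} and \ref{thm:whit} also hold over $F=\C$.
\end{thm}
\begin{proof}
There are no inner twists, so we take $Z=1$. The group $S_\varphi$ is a connected Levi subgroup of $\hat G$. Let $Q$ be the stabilizer in $\tilde S_\varphi$ of a Borel pair $(T',B')$ of $S_\varphi$. The parameter defines a character $\tau$ of the torus dual to $T'$. As in Proposition \ref{pro:std}, order the roots first by the exponent of $|\tau|$ and then by a regular $Q$-fixed vector. After conjugation, $\varphi$ takes values in ${}^LT$, the character $|\tau|$ is dominant, and $\hat T\rtimes A$ meets every component of $\tilde S_\varphi$.

The packet $\Pi_\varphi(G)$ consists of the Langlands quotient $\pi$ of $I_\pi=\tx{Ind}_B^G\tau$. Define $I_\pi^{\tx{can}}$ by \eqref{eq:can} with $M=S=T$. Theorem \ref{thm:llc} follows as before. The proofs of Proposition \ref{pro:descent} and Corollary \ref{cor:const} are unchanged, and they reduce \eqref{eq:main} to the torus $T$, where it is \eqref{eq:d3}. Finally, Theorem \ref{thm:whit} follows from \eqref{eq:whind} and $\kappa_1(1\rtimes a,\tilde s^{-1})=1$.
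\end{proof}

\end{document}
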